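# Certifying the universality of a broad atom-molecule Feshbach resonance with a large background scattering length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A broad Feshbach resonance was recently found near 217 G in the fermionic mixture of ²³Na⁴⁰K molecules and ⁴⁰K atoms. Its universality was inferred from an assumed magnetic moment, and its pole was identified with the loss maximum. We remove both assumptions. For an isolated s-wave resonance with arbitrary two-body loss, we prove that one thermalization cross section bounds the range parameter $R$ from above, with an optimal leading coefficient. The published values give $R\le1.7\times10^2\,a_0$, so the closed channel cannot enlarge the effective range beyond its van der Waals size. We also derive a criterion that places the loss maximum on the positive side of the pole, and we find that the scattering length reaches at least $7\times10^4\,a_0$ despite the loss. For a weakly decaying bound state, the loss maximum leaves the pole exactly when the thermal wave number times $|a_{\rm bg}|$ exceeds $\sqrt\pi/2$.

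---

A resonant Fermi gas is universal when its scattering length exceeds the other lengths of the collision. A magnetic Feshbach resonance [1] brings its own length, the range parameter [2]

$$R=\frac{\hbar^2}{2m\,|a_{\rm bg}\Delta|\,\delta\mu}.\tag{1}$$

Here $m$ is the reduced mass, $a_{\rm bg}$ the background scattering length, $\Delta$ the width and $\delta\mu$ the relative magnetic moment. Pauli suppression of few-body loss [3] requires $|a|\gg R$. Mass-imbalanced Fermi mixtures seldom meet this condition over a useful field range [4–6]. A large width does not guarantee it, because $\delta\mu$ may be small.

Su *et al.* [7] recently observed a resonance between ²³Na⁴⁰K and ⁴⁰K in their lowest hyperfine states. They placed the pole at the loss maximum, $B_0=217.3(4)$ G. A zero-energy fit to thermalization data then gave $a_{\rm bg}=-2902(182)\,a_0$, $\Delta=-23.1(2)$ G and a decay width $\gamma=2.7(5)$ G. Their estimates $R=0.5\,a_0$ and $8\,a_0$ follow from the trial values $\delta\mu=1.5\,\mu_B$ and $0.1\,\mu_B$. In an atom-molecule collision, however, a closed channel can differ from the entrance channel in rotation and nuclear spin alone [8]. One flipped ²³Na or ⁴⁰K nucleus corresponds to $\delta\mu/h=1.1$ or $0.25$ kHz/G. The same $a_{\rm bg}\Delta$ would then mean $R\approx10^3\,a_0$ or $4\times10^3\,a_0$, comparable to the interparticle distance.

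Several earlier results bear on this question. Bruun, Jackson and Kolomeitsev fitted thermally averaged rethermalization data in ⁴⁰K for different molecular magnetic moments [9]. The energy dependence of scattering at a zero crossing is known to be set by $a_{\rm bg}^2R$ [10,11]. Our first result builds on these two ideas. Decaying resonances trace circles in the complex scattering length [12], and finite collision energy limits their loss peaks [4]. Displaced loss maxima have been analyzed for three-body loss [13] and for a narrow resonance [14].

In this Letter, we derive inequalities that require neither $\delta\mu$ nor a specific loss mechanism. They keep the full momentum dependence of the scattering amplitude. Applied to the values published in Ref. [7], they exclude the small-moment alternative and show that the resonance reaches the unitary regime. We report no new measurements.

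We describe an isolated s-wave resonance at collision energy $E=\hbar^2k^2/2m$ by

$$f=-\frac{1}{1/a+ik},\qquad a=a_{\rm bg}\left(1-\frac{\Delta}{u-u_0}\right),\qquad u=B-\frac{E}{\delta\mu}.\tag{2}$$

The constants $a_{\rm bg}$, $\Delta$ and $u_0$ may all be complex. The zero of $a$ is at $u_z=u_0+\Delta$, with $B_z={\rm Re}\,u_z$ and ${\rm Im}\,u_z\ge0$. We require that collisions create no flux, so ${\rm Im}(1/a)\ge0$ for real $u$. This covers loss from the entrance channel, loss from the bound state and their interference. In the lowest spin channel $\delta\mu>0$ [6,7]. The fitting formula of Ref. [7] is the case of real $a_{\rm bg}$ and $\Delta$, with $u_0=B_0+i\gamma/2$ and $k=0$.

We begin with thermalization. Let $T=m(T_{\rm K}/m_{\rm K}+T_{\rm NaK}/m_{\rm NaK})$ be the temperature of the relative motion, and let $k_T=\sqrt{2mk_BT}/\hbar$. For Maxwellian clouds, the cross section extracted from the heating rate by the standard method [15] is

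$$\sigma_{\rm th}=4\pi\langle|f|^2\rangle,\qquad \langle g\rangle=\frac12\int_0^\infty \epsilon^2e^{-\epsilon}g(\epsilon)\,d\epsilon,\qquad \epsilon=\frac{E}{k_BT}.\tag{3}$$

The thermal distribution spreads $u$ over a range set by

$$\theta=k_BT/\delta\mu=k_T^2R\,|a_{\rm bg}\Delta|.$$

The amplitude cannot vanish over this whole range, so a deep minimum of $\sigma_{\rm th}$ requires a small $R$. The difficulty is that loss and saturation can also reduce $|f|$. Our main result controls both effects.

*Write $\sigma_{\rm th}=4\pi b^2$ at any one field, and set $C=\sqrt6\,|1/a_{\rm bg}+i\sqrt6\,k_T|$. If $Cb<1$, every resonance of the form (2) obeys*

$$R\le\frac{b}{\sqrt3\,k_T^2|a_{\rm bg}|^2\,(1-Cb)}.\tag{4}$$

*The coefficient $1/\sqrt3$ cannot be lowered.*

The proof is in the supplementary materials. The factor $|a_{\rm bg}|^{-2}$ explains why the bound is useful here. With a background of $100\,a_0$, the same $b$ would give no useful information.

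For $T_{\rm K}=450$ nK and $T_{\rm NaK}=300$ nK we have $1/k_T=3008\,a_0$. The published fit has its minimum at 194.2 G, where $b=169\,a_0$. Then $Cb=0.37$, and

$$R\le1.7\times10^2\,a_0,\qquad \delta\mu/h\ge6.5\ {\rm kHz/G}.\tag{5}$$

The bound on $R$ becomes $2.1\times10^2\,a_0$ if $a_{\rm bg}$ has an arbitrary complex phase. It becomes $2.2\times10^2\,a_0$ if $b$ is raised by the quoted error of $\gamma$, and $3.1\times10^2\,a_0$ if the minimum cross section is doubled. Additional heating, such as that from loss at the trap center, overestimates $b$ and leaves the bound valid. Closed channels that differ by only one or two molecular nuclear spin flips are excluded.

Equation (5) is numerically larger than the trial estimates of Ref. [7], but it suffices for universality. At the pole, the effective range for a van der Waals background is $r_e\simeq2.918\,\bar a-2R$, where $\bar a$ is the mean scattering length [16]. The universal loss coefficient $4\pi\hbar\bar a/m$ [17] is $1.3\times10^{-10}\ {\rm cm^3/s}$ for this mixture [7], so $\bar a=75\,a_0$. Hence

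$$-1.2\times10^2\,a_0\lesssim r_e\lesssim2.2\times10^2\,a_0.\tag{6}$$

No allowed $R$ makes $|r_e|$ larger than it is for $R=0$. With the atomic Fermi wave number $k_F=1/(2.2\times10^3\,a_0)$, we obtain $k_FR<0.08$ and $k_F|r_e|\lesssim0.1$.

A second inequality needs neither the line shape nor the absolute calibration of the cross section. *If $a$ is any function of $u$ with ${\rm Im}\,a\le0$, then for $B'>B$*

$$\sigma_{\rm th}(B')\ge\sigma_{\rm th}(B)\,e^{-(B'-B)/\theta}.\tag{7}$$

The fitted cross section falls by a factor of 43 between 180 and 194.2 G, which gives $\theta\le3.8$ G. This lets us check that Eq. (5) is not circular. Replacing the fitted $a_{\rm bg}$ by a lower bound valid for all such $\theta$ gives $R\le2.0\times10^2\,a_0$ (see the supplementary materials).

We next consider the loss. Equation (5) implies $\theta\lesssim1.3\ {\rm G}\ll|\Delta|$, and from here on we set $\theta=0$. Field positions below therefore carry a correction of order $\theta$, which is under 0.1 G if $\delta\mu\ge0.1\,\mu_B$. With $1/(k_Ta)=\kappa+i\eta$, the two-body loss coefficient is

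$$K=\frac{4\pi\hbar}{mk_T}L(\kappa,\eta),\qquad L=\left\langle\frac{\eta}{\kappa^2+(x+\eta)^2}\right\rangle_M,\tag{8}$$

where $\langle\cdot\rangle_M$ averages $x=k/k_T$ with weight $(4/\sqrt\pi)x^2e^{-x^2}$. As $B$ increases, $\kappa+i\eta$ moves clockwise around a circle in the upper half plane. Its lower half is a convex curve, and this restricts where the loss can peak.

*Let $K$ have a maximum at $B_p$, and let $B_1$ be another field. Suppose that both points lie in the interior of the lower half of the circle, with $\kappa_1<\kappa_p$ and $\eta_1<\eta_p\le1/2$. Then*

$${\rm Re}\,a(B_p)>0.\tag{9}$$

We take $B_1=77.6$ G, where the molecules live for about 40 ms. This long lifetime gives $\eta_1<0.024$, while the peak height gives $\eta_p>0.032$. The remaining conditions hold if the peak lies in the resonant region, $|a(B_p)|\ge1.6\times10^3\,a_0$. The pole therefore lies above the loss maximum at 217.3 G, whatever causes the two-body loss.

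The peak height also limits the loss at the field where ${\rm Re}(1/a)=0$. At 300 nK, the reported $K\approx3.9\times10^{-10}\ {\rm cm^3/s}$ gives $\eta<0.047$ there, so

$$|a|>7\times10^4\,a_0,\qquad k_F|a|>30.\tag{10}$$

The loss thus leaves the two-body resonance nearly unitary on the scale of the gas.

These results suggest that the resonance is stronger than reported. Inverting Eq. (3) at 180 G raises $|a|$ from $1109\,a_0$ to $1.39\times10^3\,a_0$. A pole above 217.3 G then requires $|a_{\rm bg}|\gtrsim3.6\times10^3\,a_0$ and $|a_{\rm bg}\Delta|/a_0\gtrsim8\times10^4$ G, compared with about $6.6\times10^4$ G in Ref. [7]. This is an estimate, since it treats the fitted curve as the measurement at 180 G. We did not use it in Eq. (5), which it would tighten.

A large background scattering length can displace the loss maximum even when the decay is infinitesimal. *Let $a_{\rm bg}$ and $\Delta$ be real and negative, put $q=k_T|a_{\rm bg}|$, and let $\gamma\to0$. Then $K/\gamma$ has a single maximum, which is at the pole if and only if*

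$$q\le\sqrt\pi/2=0.886.\tag{11}$$

*For larger $q$ it lies between the pole and the zero crossing, and $(B_p-B_z)/|\Delta|\simeq2/(3q^2)$ as $q\to\infty$.*

At 300 nK, the published $a_{\rm bg}$ gives $q=0.84$ and our estimate gives $q\gtrsim1.05$. The experiment is therefore close to or beyond the point where the loss peak ceases to mark the pole.

In conclusion, thermalization at the zero crossing establishes the universality of the ²³Na⁴⁰K–⁴⁰K resonance without an assumed magnetic moment. The loss data further show that it reaches $k_F|a|>30$. The inequalities apply to any isolated s-wave resonance under the stated hypotheses. Their numerical consequences rest on the published fit and quoted rates, not on raw data, and on Maxwellian momentum distributions. We obtain only one-sided bounds on $R$ and the pole position, and we do not remove the light-induced loss that limits the lifetime. A deeper measured minimum would tighten Eq. (4) directly.

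## Supplementary materials

### Thermal averages

Let $\mathbf g=\mathbf v_{\rm NaK}-\mathbf v_{\rm K}$, let $\mathbf V$ be the center-of-mass velocity, and let $M$ be the total mass. An isotropic elastic collision gives the molecule the mean energy $-m\mathbf V\cdot\mathbf g$.

For Maxwellian clouds, each component of $\mathbf g$ has variance $k_BT/m$. Its covariance with the same component of $\mathbf V$ is $k_B(T_{\rm NaK}-T_{\rm K})/M$. At fixed $\mathbf g$, the mean energy gain is therefore

$$2(m/M)\,\epsilon\,k_B(T_{\rm K}-T_{\rm NaK}).$$

Collisions occur with weight $\epsilon e^{-\epsilon}\,4\pi|f|^2$. The product gives Eq. (3), normalized so that a constant cross section reproduces the formula used in Refs. [7,15].

For the loss, $S=(1-ika)/(1+ika)$ gives

$$\frac{\hbar k}{m}\,\frac{\pi}{k^2}\,(1-|S|^2)=\frac{4\pi\hbar}{m}\,\frac{{\rm Im}(1/a)}{|1/a+ik|^2}.$$

Its Maxwellian average is Eq. (8).

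### Bound on the range parameter

Equation (2) is equivalent to $1/a=1/a_{\rm bg}+\Delta/[a_{\rm bg}(u-u_z)]$. Define

$$N=\frac{k_Ta_{\rm bg}(u-u_z)}{\Delta},\qquad c=\frac1{k_Ta_{\rm bg}},\qquad \zeta=c+i\sqrt\epsilon .$$

Then $k_Tf=-N/(1+\zeta N)$. The limit $u\to\infty$ shows that ${\rm Im}\,c\ge0$. Since $u=B-\theta\epsilon$,

$$|N|=sX,\qquad s=k_T^3|a_{\rm bg}|^2R,\qquad X=|\epsilon-\epsilon_z|,$$

where $\epsilon_z=(B-u_z)/\theta$ is complex.

We need three inequalities, valid for every $\epsilon_z$:

$$\langle X^2\rangle\ge3,\qquad \langle\epsilon X^2\rangle\le6\langle X^2\rangle,\qquad \langle X^4\rangle\le6\langle X^2\rangle^2.\tag{S1}$$

The distribution in Eq. (3) has mean 3, and its second, third and fourth central moments are 3, 6 and 45. For real $\epsilon_z=3-t$ this gives

$$\langle X^2\rangle=3+t^2,$$

$$6\langle X^2\rangle-\langle\epsilon X^2\rangle=3(t-1)^2,$$

$$6\langle X^2\rangle^2-\langle X^4\rangle=5t^4+2(3t-2)^2+1.$$

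An imaginary part of $\epsilon_z$ adds a nonnegative constant to $X^2$, which increases all three left-hand sides. This proves (S1).

Introduce the probability average $\langle g\rangle_*=\langle X^2g\rangle/\langle X^2\rangle$, and set $n^2=s^2\langle X^2\rangle$. The triangle inequality and the convexity of $(1+y)^{-2}$ give

$$k_T^2b^2\ge n^2\left\langle(1+sX|\zeta|)^{-2}\right\rangle_*\ge\frac{n^2}{(1+s\langle X|\zeta|\rangle_*)^2}.$$

By (S1), $s^2\langle X^2\rangle_*\le6n^2$ and $\langle\epsilon\rangle_*\le6$. Consequently

$$\langle|\zeta|^2\rangle_*=|c|^2+2\,{\rm Im}\,c\,\langle\sqrt\epsilon\rangle_*+\langle\epsilon\rangle_*\le|c+i\sqrt6|^2.$$

The Cauchy–Schwarz inequality now yields $s\langle X|\zeta|\rangle_*\le nC/k_T$. Hence $k_Tb\ge n/(1+nC/k_T)$, and for $Cb<1$,

$$\sqrt3\,s\le n\le\frac{k_Tb}{1-Cb}.\tag{S2}$$

This is Eq. (4).

For optimality, take a lossless resonance with $a_{\rm bg},\Delta<0$ at the field where $\epsilon_z=3$. Then $N=s(3-\epsilon)$, and $|k_Tf|\le|N|/(1-3s|c|)$ for small $s$. Dominated convergence gives $k_Tb/(\sqrt3\,s)\to1$ as $s\to0$. The ratio of the two sides of Eq. (4) therefore tends to one.

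### A bound independent of the line shape

Write ${\rm Im}\,a=-\beta\le0$. At fixed $a$, the function

$$w(\epsilon,a)=\frac{\epsilon^2|a|^2}{1+2k_T\beta\sqrt\epsilon+k_T^2|a|^2\epsilon}$$

is nondecreasing in $\epsilon$. Put $\tau=(B'-B)/\theta$. In the integral for $\sigma_{\rm th}(B')$, discard the range $\epsilon<\tau$ and shift the variable by $\tau$:

$$\sigma_{\rm th}(B')\ge2\pi e^{-\tau}\int_0^\infty e^{-\epsilon}\,w\big(\epsilon+\tau,\,a(B-\theta\epsilon)\big)\,d\epsilon\ge e^{-\tau}\sigma_{\rm th}(B).$$

This proves Eq. (7).

The fit of Ref. [7] assumed $\theta=0$, so we check the size of $a_{\rm bg}$ without that assumption. Place the zero between 180 and 194.2 G and the pole at 217.3 G, and neglect ${\rm Im}\,u_z$ against the distance of 14.2 G. At 180 G, for every $\theta\le3.8$ G,

$$|a|\le|a_{\rm bg}|\,r(\epsilon),\qquad r(\epsilon)=\frac{14.2+3.8\epsilon}{37.3+3.8\epsilon}.$$

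At this field $\langle|k_Tf|^2\rangle=1/7.36$, so some energy has $|k_Tf|^{-2}\le7.36$. Also $|k_Tf|^{-2}\ge|k_Ta|^{-2}+\epsilon$. At that energy, therefore,

$$k_T^2|a_{\rm bg}|^2\,r(\epsilon)^2\,(7.36-\epsilon)\ge1.$$

The function $r^2(7.36-\epsilon)$ peaks near $\epsilon=1.9$ and stays below 1.27. Thus $k_T|a_{\rm bg}|\ge0.887$. For real $a_{\rm bg}$, Eq. (4) then gives $R\le2.0\times10^2\,a_0$.

### Position and height of the loss maximum

We first show that

$$\partial_\eta L=\left\langle\frac{\kappa^2+x^2-\eta^2}{[\kappa^2+(x+\eta)^2]^2}\right\rangle_M>0\qquad(0<\eta\le1/2).\tag{S3}$$

This is immediate for $|\kappa|\ge\eta$. Otherwise, only $x<\eta$ can contribute negatively, and by no more than

$$\frac{4\eta}{\sqrt\pi}\int_0^1\frac{t^2(1-t)}{(1+t)^3}\,dt=\frac{4\eta}{\sqrt\pi}\left(4\ln2-\frac{11}4\right)<0.026.$$

On $1\le x\le2$, the averaged function is at least $(x^2-\frac14)/(x^2+x+\frac12)^2\ge1/12$. The last step holds because $12x^2-3-(x^2+x+\frac12)^2$ is concave there and positive at both ends. This interval has probability 0.526 and contributes more than 0.043, which proves (S3).

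On the lower half of the circle, $\eta(\kappa)$ is convex. The hypotheses therefore give

$$\eta'(\kappa_p)\ge\frac{\eta_p-\eta_1}{\kappa_p-\kappa_1}>0.$$

At the maximum, $\partial_\kappa L=-\eta'\partial_\eta L<0$. By Eq. (8), $\partial_\kappa L$ has the sign of $-\kappa$. Hence $\kappa_p>0$, which is Eq. (9).

To check the hypotheses, we use $\langle x^{-2}\rangle_M=2$ and Jensen's inequality in Eq. (8):

$$\frac L2\le\eta\le\frac{L\,(|k_Ta|^{-2}+3/2)}{1-4L/\sqrt\pi}.\tag{S4}$$

The upper bound holds for $L<\sqrt\pi/4$. At 300 nK, $1/k_T=3437\,a_0$ and $4\pi\hbar/(mk_T)=5.94\times10^{-9}\ {\rm cm^3/s}$.

- At the peak, $L_p=0.0657$. Equation (S4) gives $\eta_p>0.032$, and also $\eta_p<1/2$ if $|a|\ge1.6\times10^3\,a_0$.
- At 77.6 G, the 40 ms lifetime and the overlap density $1.36\times10^{12}\ {\rm cm^{-3}}$ give $L_1=0.0031$. Below the zero crossing, $|a|$ grows as the field is lowered, so $|a|\ge1.39\times10^3\,a_0$. Equation (S4) gives $\eta_1<0.024$.
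- The circle has diameter $1/\min_u|N|$, which exceeds 11 by (S2). Both points therefore lie on its lower half. The zero crossing lies on the upper half and $B_1<B_z<B_p$, so the clockwise order gives $\kappa_1<\kappa_p$.

Since $\kappa_1<0<\kappa_p$, the lower arc crosses $\kappa=0$. Convexity gives $\eta\le1/2$ at the crossing, and $L(0,\eta)\le L_p$ because the observed peak is the largest loss across the resonance.

Now write $x^2/(x+\eta)^2=1-\eta(2x+\eta)/(x+\eta)^2$. In the second term, use $e^{-x^2}\le1$ for $x<1$ and $(2x+\eta)/(x+\eta)^2\le2/x$ for $x>1$. This gives

$$L(0,\eta)\ge2\eta-\frac{4\eta^2}{\sqrt\pi}\left[2\ln\left(1+\frac1\eta\right)-\frac1{1+\eta}+E_1(1)\right],$$

where $E_1$ is the exponential integral and $E_1(1)=0.219$. At $\eta=0.047$ the right side is $0.0667>L_p$. By (S3), the crossing has $\eta<0.047$, which yields Eq. (10).

### Weak decay of the bound state

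As $\gamma\to0$, we have $\kappa+1/q=|\Delta|/[q(B-B_z)]$ and $\eta\propto\gamma(\kappa+1/q)^2$. Define

$$I_j(\lambda)=\int_0^\infty t^je^{-t^2/4-\lambda t}\,dt .$$

The identity $\langle\sin(xt)/x\rangle_M=te^{-t^2/4}$ gives $\langle(\kappa^2+x^2)^{-1}\rangle_M=I_1(|\kappa|)$. Therefore

$$K/\gamma\propto(\kappa+1/q)^2I_1(|\kappa|).$$

Integration by parts gives $2I_1=\lambda I_2+I_3/2$. With $\psi=I_3/(2I_2)$, it follows that

$$\frac{d}{d\lambda}\left[(\lambda\pm1/q)^2I_1\right]=(\lambda\pm1/q)\,I_2\,\big[\psi(\lambda)\mp1/q\big].\tag{S5}$$

The function $\psi$ is half the mean of $t$ under the weight $t^2e^{-t^2/4-\lambda t}$. Its derivative is minus half the variance, so it decreases strictly. It starts at $\psi(0)=2/\sqrt\pi$ and behaves as $3/(2\lambda)$ for large $\lambda$.

There are three field ranges.

- Below $B_z$, $\kappa<-1/q$. The lower signs in (S5) show that $K$ increases with $B$.
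- Above the pole, $-1/q<\kappa<0$. Both factors in $K/\gamma$ decrease with $B$.
- Between them, $\kappa>0$. The upper signs show that $dK/d\kappa$ has the sign of $\psi(\kappa)-1/q$.

The maximum is therefore at $\kappa=0$ if and only if $q\le\sqrt\pi/2$. Otherwise it is at the unique root of $\psi(\kappa_p)=1/q$, where $B_p-B_z=|\Delta|/(1+q\kappa_p)$. For large $q$, $\kappa_p\simeq3q/2$. This proves Eq. (11) and the stated limit.

### Numerical inputs

All experimental values come from the text of Ref. [7]. We use $m=24.45$ u and take the initial molecular temperature to be the preparation temperature of 300 nK, so $T=392$ nK during thermalization. The fitted curve gives $b=169\,a_0$ at 194.2 G and $b=1109\,a_0$ at 180 G. We read the peak loss coefficient as three times the quoted universal value. The overlap density and $k_F$ follow from $2.8\times10^5$ atoms, atomic trap frequencies $2\pi\times(71,265,24)$ Hz and a molecule-to-atom frequency ratio of 0.77. As in Ref. [7], we neglect higher partial waves and the narrow resonances at 191 and 232 G.

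For $\theta=0$ and $v=|k_Ta|^{-2}$, Eq. (3) implies

$$k_T^2b^2\le\left\langle\frac1{v+\epsilon}\right\rangle=\frac12\left[1-v+v^2e^vE_1(v)\right],$$

with equality when there is no loss. At 180 G the left side is 0.136. This gives $v\le4.70$ and the value $|a|\gtrsim1.39\times10^3\,a_0$ used above.
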